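# Ergodicity of observation-driven time series models without contraction, and consistency of the maximum likelihood estimator in the Poisson GLARMA model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study observation-driven models for counts with a real state, without assuming that the recursion contracts or is invertible. Under smoothness, monotonicity, drift, reachability and non-degeneracy conditions, we prove that for almost every parameter the stationary solution is unique unless a Lyapunov exponent vanishes. For the first-order Poisson GLARMA model with Pearson-type residuals and positive feedback, we also settle the case of a vanishing exponent. This answers the uniqueness question of Davis, Dunsmuir and Streett for almost every such model. We then show that its maximum likelihood estimator is consistent at every parameter. When the exponent is negative, the estimator converges faster than any power of the sample size.

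---

In an observation-driven model, each count is drawn from a law indexed by a state, and the state is then updated by a deterministic function of that count. Only countably many states can be visited from a given starting point, so the theory of irreducible Markov chains does not in general apply. Douc, Doukhan and Moulines (2013), extending Woodard et al. (2011), prove uniqueness of the stationary solution by a coupling in which two states approach each other as long as they receive the same counts. A contraction of this kind is also required by Neumann (2011), Davis and Liu (2016) and Armillotta et al. (2022), by Sim et al. (2021) for higher orders, and by Doukhan et al. (2023) in random environments. Likelihood theory relies on the same property under the name of invertibility; see Blasques et al. (2018).

A widely used model lies outside this theory. The GLARMA model of Davis, Dunsmuir and Streett (2003) feeds back the residual $(Y-\mu)/\mu^\lambda$, where $\mu$ is the conditional mean. These authors obtained a stationary solution for $1/2\le\lambda\le1$, but uniqueness only for $\lambda=1$, where a zero count erases the state. The likelihood results of Davis et al. (2005) and Gomtsyan et al. (2020) also concern $\lambda=1$. For $\lambda<1$, none of the update maps is even Lipschitz. This range includes the Pearson residuals $\lambda=1/2$, which are the default in the software of Dunsmuir and Scott (2015). To our knowledge, uniqueness and consistency have remained open there.

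We give a uniqueness theorem that allows nearby states to *separate* exponentially fast when they receive the same counts. In that regime we replace coupling by entropy. The information about the next count that is held by the state, but not by the past counts, is at most the Lyapunov exponent. Equality forces absolute continuity, and hence identifies the solution. This is a counterpart of results of Ruelle (1978) and Ledrappier (1981) in smooth dynamics. Our main step shows that, for almost every parameter, *every* stationary solution attains equality.

That step belongs to the transversality method (Pollicott and Simon, 1995; Tsujii, 2005). Bárány, Simon and Śpiewak (2024) used countably many reference measures to obtain dimension formulas outside a single null set, for contracting systems under a transversality hypothesis. We use the same device. Here the transversality that is needed follows from a simple non-degeneracy condition.

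The results have limits. The state is scalar and the updates are monotone in it. The null set cannot be removed from the general theorem, and we do not know whether it is empty for the GLARMA model. Negative feedback, higher orders and covariates in that model are not treated.

Section 1 states the ergodic theorems and applies them. Section 2 treats maximum likelihood. Section 3 contains the remaining proofs, and the Appendix collects auxiliary results on orbits and empirical laws.

## 1. Ergodicity without contraction

Let $h(x;\cdot)$, $x\in\mathbb R$, be probability mass functions on $\mathbb N=\{0,1,\dots\}$. Let $f_y=f^\theta_y$, $y\in\mathbb N$, be maps of $\mathbb R$ depending on a parameter $\theta$ in an open interval $I$. We consider the recursion

$$Y_{k+1}\mid\mathcal F_k\sim h(X_k;\cdot),\qquad X_{k+1}=f^\theta_{Y_{k+1}}(X_k),\tag{1}$$

where $\mathcal F_k=\sigma(X_\ell,Y_\ell;\ \ell\le k)$. Write $Q$ for the kernel of $(X_k)$ and $\mathbb P_x$ for the law of the process started at $x$. Stationary solutions on $\mathbb Z$ correspond to invariant laws $\pi$ of $Q$. We denote them by $\mathbb P_\pi$, and call $\pi$ *ergodic* if $\mathbb P_\pi$ is. Every invariant law is a mixture of ergodic ones.

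**Example 1.** The first-order Poisson GLARMA model is given by

$$h(x;y)=\exp(-e^x)\,e^{xy}/y!,\qquad f_y(x)=\beta+\gamma\,(y-e^x)e^{-\lambda x}.\tag{2}$$

Throughout, $\beta\in\mathbb R$, $\gamma>0$ and $1/2\le\lambda<1$.

For a word $w=y_{1:n}$, put $f_w=f_{y_n}\circ\dots\circ f_{y_1}$. The *orbit* of $x_0$ along $w$ is $x_k=f_{y_{1:k}}(x_0)$. Along an orbit, deterministic or random, we write

$$p_w(x_0)=\prod_{k=1}^nh(x_{k-1};y_k),\quad a_k=\partial_xf_{y_k}(x_{k-1}),\quad b_k=\partial_\theta f_{y_k}(x_{k-1}),\quad J_k=|a_1\cdots a_k|,$$

with $J_0=1$. Open balls are denoted by $\mathsf B(x,r)$. The positive constants $c,C$ may change from line to line.

### 1.1. Assumptions and main results

**(A1)** For every $y$, the function $h(\cdot;y)$ is positive and $C^1$, the map $(\theta,x)\mapsto f^\theta_y(x)$ is $C^2$, and $\partial_xf^\theta_y$ never vanishes.

Let $N(x,y)=N^\theta(x,y)$ be the least $N\ge2+|x|+y$ with the following property. At all points of $I\times\mathbb R$ within $1/N$ of $(\theta,x)$ in each coordinate, $N$ bounds $|\partial_x\ln h(\cdot;y)|$, $1/|\partial_xf_y|$, and the moduli of all first and second partial derivatives of $f_y$. Along an orbit, put $N_k=N(x_{k-1},y_k)$.

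The next assumptions are made for each $\theta$, with no uniformity in $\theta$.

**(A2)** There are a measurable $V:\mathbb R\to[1,\infty)$ and constants $\rho\in(0,1)$, $\alpha>1$, $C$ such that

$$QV\le\rho V+C,\qquad\mathbb E_x[(\ln N_1)^\alpha]\le CV(x).$$

**(A3)** If an open set $O$ is charged by some invariant law, then for every $x$ there is a word $w$ with $f_w(x)\in O$.

**(A4)** If $\mathsf A\subset\mathbb R$ is nonempty and stable under every $f_y$, then no function $v:\mathsf A\to\mathbb R$ that is bounded on bounded sets satisfies

$$v(f_y(x))=\partial_xf_y(x)\,v(x)+\partial_\theta f_y(x)\qquad\text{for all }x\in\mathsf A,\ y\in\mathbb N.\tag{3}$$

**Remark 2.** Assumptions (A2) and (A3) play the roles of the drift and reachability assumptions of Douc et al. (2013). Nothing corresponds to their contraction assumption. Under (A1) and (A3), all invariant laws have the same support $\mathsf S$, which is stable under every $f_y$. Assumption (A4) says that a change of $\theta$ cannot be undone, to first order, by a change of the state variable.

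For an invariant law $\pi$, (A2) gives $\pi V<\infty$ (Douc et al., 2013). Hence $\ln N_1$ is integrable and $Y_1$ has finite Shannon entropy $\mathsf H$. Define the *Lyapunov exponent* and the *information gap* by

$$\chi(\pi)=\mathbb E_\pi\ln|a_1|,\qquad\mathcal I(\pi)=\mathsf H(Y_1\mid Y_{-\infty:0})-\mathsf H(Y_1\mid X_0).$$

The *basin* $\mathcal B(\pi)$ is the set of $x$ such that $n^{-1}\sum_{k<n}\delta_{X_k}\to\pi$ weakly, $\mathbb P_x$-a.s. Basins are disjoint and stable under every $f_y$. An ergodic law is carried by its basin.

**Theorem 3.** *Assume (A1)–(A3) and fix $\theta$. Then $Q$ has an invariant law. If this law is unique, its basin is $\mathbb R$.*

*(i) If an ergodic law has a negative exponent, it is the only invariant law.*

*(ii) If all ergodic laws have positive exponents, exactly one invariant law $\pi$ is absolutely continuous. It is ergodic, its basin has full Lebesgue measure, and $\mathcal I(\pi)=\chi(\pi)$. Under $\mathbb P_\pi$, the law of $X_0$ given $Y_{-\infty:0}$ is almost surely absolutely continuous.*

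**Theorem 4.** *Assume (A1)–(A4). For Lebesgue-almost every $\theta$ at which case (ii) holds, $\pi$ is the only invariant law. Consequently, for almost every $\theta\in I$, either (1) has a unique stationary solution, or it has an ergodic solution with exponent exactly zero.*

Both theorems are proved in Section 3. In case (ii) the state is not a function of the past counts, so the representation on which the usual likelihood theory rests is false.

### 1.2. Examples

#### 1.2.1. The Poisson GLARMA model

Fix $\gamma$ and $\lambda$, and take $\theta=\beta$. Put $Z_k=1-\lambda+\lambda Y_ke^{-X_{k-1}}$. Differentiating (2) gives

$$a_k=-\gamma e^{(1-\lambda)X_{k-1}}Z_k,\qquad b_k=1,\qquad|\partial_x^2f_y|\le|\partial_xf_y|.\tag{4}$$

Note that $Z_1\ge1-\lambda$, $\mathbb E_xZ_1=1$ and $\mathbb E_xX_1=\beta$.

**Lemma 5.** *The model (2) satisfies (A1)–(A4). There is a compact set $\mathsf C$ with $Q(x,\mathsf C)\ge1/2$ for all $x$. For every nonempty open $O$, we have $\inf_xQ^3(x,O)>0$.*

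*Proof.* (A1) is clear. Let $\alpha=1/\lambda\in(1,2]$ and let $Y$ be Poisson with mean $\mu$. Then $\mathbb E|Y-\mu|^\alpha$ is at most $\mu^{\alpha/2}\le\mu$ if $\mu\ge1$, and at most $\mu^\alpha+\mathbb EY^2\le3\mu$ if $\mu\le1$. Thus $\sup_x\mathbb E_x|X_1|^\alpha<\infty$, which gives $\mathsf C$. Since $N(x,y)\le C(1+y)e^{|x|}$, (A2) holds with $V(x)=1+|x|^\alpha$.

Arbitrarily large states can be reached in one step. From a state $z$, the possible successors form an infinite arithmetic progression with first term $\beta-\gamma e^{(1-\lambda)z}$ and spacing $\gamma e^{-\lambda z}$. Hence $Q^2(\cdot,O)>0$, which proves (A3). This function is lower semicontinuous, so it is bounded below on $\mathsf C$. The bound on $Q^3$ follows.

Let $v$ solve (3) and be bounded on bounded sets. If $x\ge0$ and $y=\lceil e^x\rceil$, then $f_y(x)\in[\beta,\beta+\gamma]$ and $|\partial_xf_y(x)|\ge\gamma$. So $v$ is bounded on $\mathsf A\cap[0,\infty)$. Now fix any $x\in\mathsf A$ and let $y\to\infty$. Both $f_y(x)$ and $|\partial_xf_y(x)|$ tend to $+\infty$, so $v(x)=0$. Equation (3) then reads $0=1$. ∎

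The state makes very high excursions with a probability that decays slowly.

**Lemma 6.** *Let $x_0$ range over a compact set and let $s$ be large. Let $y=y(x_0,s)$ be the least integer for which the orbit along $(y,0,1)$ has $x_3\ge s$. Then $y\to\infty$ and $x_2\to-\infty$ uniformly as $s\to\infty$, and*

$$x_1\ge0,\qquad x_2\ge-C\ln s,\qquad p_{(y,0,1)}(x_0)\ge\exp\{-C(\ln s)^{1/(1-\lambda)}\}.$$

*Proof.* The map $f_1\circ f_0$ is increasing. The solution $u$ of $f_1(f_0(u))=s$ satisfies $e^{(1-\lambda)u}\sim(\ln s)/(\lambda\gamma)$. By minimality, $u\le x_1\le u+C$, so $y\asymp u$ and $-x_2\asymp\ln s$. The three letters have conditional probabilities at least $e^{-Cu^2}$, $\exp(-e^{x_1})$ and $e^{x_2-1}$. ∎

In particular, $\mathbb E_\pi Y_1=\mathbb E_\pi e^{X_0}=\infty$ for every stationary solution. These excursions allow us to treat the case left open by Theorem 4.

**Proposition 7.** *In the model (2), an ergodic law with $\chi\le0$ is the only invariant law.*

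The proof is given in Section 3.

**Theorem 8.** *Let $1/2\le\lambda<1$ and $\gamma>0$.*

*(i) For every $\beta$, the model (2) has an ergodic invariant law $\pi$ whose basin has full Lebesgue measure.*

*(ii) For almost every $\beta$, and for every $\beta$ with $\gamma e^{(1-\lambda)\beta}\le1$, the stationary solution is unique and $\mathcal B(\pi)=\mathbb R$.*

*(iii) If $\gamma e^{(1-\lambda)\beta}\le1$, then $\chi(\pi)<0$. If $\gamma e^{(1-\lambda)\beta}\ge1/(1-\lambda)$, then $\chi(\pi)>0$ and the conclusions of Theorem 3(ii) hold.*

*Proof.* By (4), every invariant law has exponent

$$\chi=\ln\gamma+(1-\lambda)\beta+\mathbb E\ln Z_1,\qquad\text{where}\quad\ln(1-\lambda)<\mathbb E\ln Z_1<0.$$

If some ergodic law has $\chi\le0$, apply Proposition 7. Otherwise apply Theorems 3(ii) and 4. ∎

#### 1.2.2. A family with an exceptional parameter

The null set in Theorem 4 can be nonempty. Enumerate the dyadic rationals as $z_y$, with denominators $2^{k_y}$, so that $\ln(2+y)\le C(1+k_y+|z_y|)$. For $\theta\in(3/2,5/2)$, put

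$$f^\theta_y(x)=\theta x+z_y,\qquad h(x;y)\propto8^{-k_y}e^{-(2x+z_y)^2}.$$

Assumptions (A1)–(A3) hold with $V(x)=1+x^2$, and all exponents equal $\ln\theta>0$.

Equation (3) reads $v(\theta x+z_y)=\theta v(x)+x$. Choosing $y$ with $\theta x+z_y\in[0,1]$ shows that $\theta v(x)+x$ is bounded on $\mathsf A$. Then both $v(z)$ and $\theta v(z)+z$ are bounded on the unbounded set $\{\theta x+z_y:y\in\mathbb N\}$. This is impossible, so (A4) holds.

At $\theta=2$, the chain started at $0$ stays in the dyadic rationals. The denominator of $X_{n+1}$ is at most half that of $X_n$ plus $2^{k_{Y_{n+1}}}$, so its mean is bounded. The laws of $X_n$ are therefore tight on this countable set with the discrete topology. Thus an atomic invariant law coexists with the absolutely continuous one.

## 2. Consistency of the maximum likelihood estimator

Consider the model (2) with $\lambda$ known. Let $\vartheta=(\beta,\gamma)$ range over a compact set $\Theta\subset\mathbb R\times(0,\infty)$, equipped with the $\ell^1$ norm. The data are generated by $\vartheta_\star\in\Theta$ from an arbitrary initial law. Let $\chi_\star$ be the exponent of the law given by Theorem 8(i) at $\vartheta_\star$. Define

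$$\mathsf L_n(\vartheta,x)=\ln p^\vartheta_{Y_{1:n}}(x),\qquad\Theta_n=\Big\{\vartheta\in\Theta:\sup_{x\in\mathbb R}\mathsf L_n(\vartheta,x)>-n^3\Big\},\qquad\Delta_n=\sup_{\vartheta\in\Theta_n}|\vartheta-\vartheta_\star|.$$

**Theorem 9.** *The following statements hold almost surely.*

*(i) We have $\mathsf L_n(\vartheta_\star,X_0)>-n^3/2$ for all large $n$, and $\Delta_n\to0$.*

*(ii) If $\lambda>1/2$ or $\chi_\star<0$, then $\Delta_n\le\exp\{-c(\ln n)^2\}$ for all large $n$.*

*(iii) If $\chi_\star<0$, then $\mathsf L_n(\vartheta_\star,x)-\mathsf L_n(\vartheta_\star,X_0)$ is bounded in $n$, for every $x$.*

**Remark 10.** By (i), the maximum likelihood estimator is strongly consistent at every parameter, invertible or not. The initial state may be known, or the likelihood may be maximized over it up to a bounded error. By (iii), when $\chi_\star<0$ it may also be replaced by an arbitrary constant.

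Under (ii), which covers Pearson residuals with $\gamma_\star^2e^{\beta_\star}\le1$, the error multiplied by any power of $n$ tends to zero. So there is no non-degenerate central limit theorem at rate $\sqrt n$. The excursions responsible for this are extremely rare when $\gamma_\star$ is small, and they need not be visible in simulations.

*Proof.* Condition on $X_0$. A Poisson law with mean $e^x$ has entropy at most $2+|x|$. Hence $\mathbb E[-\mathsf L_n(\vartheta_\star,X_0)]\le Cn$. Markov's inequality and the Borel–Cantelli lemma give the first assertion.

Let $\vartheta\in\Theta_n$ and choose an initial value for which $\mathsf L_n>-n^3$. We call its orbit under $\vartheta$ the *fitted* states and mark them with hats. All terms of $\mathsf L_n$ are nonpositive, so each exceeds $-n^3$. The estimates below are uniform in these choices. Put

$$\delta=|\vartheta-\vartheta_\star|,\quad u=\beta-\beta_\star,\quad g=\ln(\gamma/\gamma_\star),\quad s_n=(\ln n)^2,\quad\epsilon_n=e^{-s_n/3}.$$

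*Step 1: patterns.* A *pattern* assigns a set of words to each state. It occurs at time $k$ if the counts after time $k$ begin with a word assigned to $X_k$. Suppose that for each $n$ we are given at most $n$ patterns, of length at most $n^{1/4}$, each with probability at least $n^{-1/4}$ from every state. By considering disjoint blocks, the probability that one of them is missing from $Y_{1:n}$ is at most $ne^{-c\sqrt n}$. So almost surely all of them occur, for large $n$.

Every pattern below begins with one step into the set $\mathsf C$ of Lemma 5. After that step, a fixed word has probability bounded below.

*Step 2: probes.* Let $\mathsf C_1$ be a compact set containing $\mathsf C$, the intervals $[\beta-1,\beta+1]$, and their images under $f_0^\vartheta$, for all $\vartheta\in\Theta$. A *probe* from a true state $x_0\in\mathsf C_1$ is a word $(y,0,1,Y)$ with $y=y(x_0,s_n)$ and $|Y-\mu|\le2\sqrt\mu$, where $\mu=e^{x_3}\ge e^{s_n}$. By Lemma 6 and Chebyshev's inequality, a probe has probability at least $n^{-o(1)}$.

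Along a probe, put $t=\hat x_3-\ln Y$. Then

$$e^{-n^3}<h(\hat x_3;Y)\le\frac{h(\hat x_3;Y)}{h(\ln Y;Y)}=\exp\{-Y(e^t-1-t)\}.$$

Hence $|t|\le Cn^{3/2}\mu^{-1/2}$. For large $n$ this gives

$$|\hat x_3-x_3|\le\epsilon_n,\qquad|\hat x_4-\beta|+|x_4-\beta_\star|\le Cn^{3/2}e^{-(\lambda-1/2)s_n}.\tag{5}$$

We now work backwards. The function $\Psi(z)=\ln(1-e^z)-\lambda z$ has $\Psi'\le-\lambda$ on $(-\infty,0)$. By (2),

$$\Psi(\hat x_2)-\Psi(x_2)=\ln\frac{\hat x_3-\beta}{x_3-\beta_\star}-g,\qquad(1-\lambda)(\hat x_1-x_1)=\ln\frac{\beta-\hat x_2}{\beta_\star-x_2}-g.$$

Since $x_3\to\infty$ and $x_2\to-\infty$, both $\hat x_2-x_2$ and $\hat x_1-x_1$ are $O(\delta+\epsilon_n)$. If also $\hat x_0\in\mathsf C_1$, one more use of (2) gives

$$y\,|\gamma e^{-\lambda\hat x_0}-\gamma_\star e^{-\lambda x_0}|\le C(\delta+\epsilon_n+|\hat x_0-x_0|).$$

The left side is at least $cy\,|\lambda(\hat x_0-x_0)-g|$, and $y\to\infty$. Therefore

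$$\lambda(\hat x_0-x_0)=g+o(\delta+\epsilon_n).\tag{6}$$

*Step 3: resets.* A *reset of accuracy $\eta$* is a time at which the true and fitted states satisfy

$$|x-\beta_\star|\le1,\qquad|\hat x-\beta|\le1,\qquad|\hat x-x-u|\le\eta.$$

Suppose that one such reset is followed by a probe, and another by the letter $0$ and a probe. By (6), the first gives $\lambda u=g+O(\eta)+o(\delta+\epsilon_n)$. For the second, note that

$$f_0^\vartheta(\hat x)-f_0^{\vartheta_\star}(x)=u-\gamma_\star e^{(1-\lambda)x}\big(e^{g+(1-\lambda)(\hat x-x)}-1\big).$$

Together with (6) and the first relation, this gives $g+(1-\lambda)u=O(\eta)+o(\delta+\epsilon_n)$. The two linear relations are independent, and $\delta\asymp|u|+|g|$. So there is $C_0$, depending only on $\Theta$ and $\lambda$, such that for large $n$

$$\delta\le C_0(\eta+\epsilon_n).\tag{7}$$

It remains to produce resets, since Step 1 then supplies both continuations.

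*Step 4: proof of (i), and of (ii) for $\lambda>1/2$.* Let $R_m=(0,m,0,0)$. For any $\vartheta\in\Theta$, the first letter sends every state below $\beta$. As $m\to\infty$, the next three states tend uniformly to $+\infty$, $-\infty$ and $\beta$. Thus $R_m$ produces a reset whose accuracy tends to zero with $1/m$, and (7) gives $\Delta_n\to0$.

If $\lambda>1/2$, then by (5) a probe itself produces a reset of accuracy $e^{-cs_n}$. This proves (ii) in that case.

*Step 5: the case $\chi_\star<0$.* Take $x^\circ,K,\kappa,j_0,\Gamma$ from Lemma 16, with the two-dimensional parameter, and put $r=1/(16K)$. Choose a word $w^\circ$ with $f_{w^\circ}^{\vartheta_\star}(\beta_\star)\in\mathsf B(x^\circ,r)$. Fix $m$ large. For small $\delta$, the word $R_mw^\circ$ sends both the true and the fitted state into $\mathsf B(x^\circ,r)$.

From there, the sequence of future counts lies in $\Gamma$ with probability bounded below. By Lévy's zero–one law, this happens at some time almost surely. When $\vartheta=\vartheta_\star$, Lemma 15 bounds the likelihood ratio from that time on. This proves (iii).

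For (ii), we may assume that $\delta\ge\epsilon_n$, and by (i) that $\delta$ is small. Then $j=\lceil\kappa^{-1}\ln(1/\delta)\rceil$ lies in $[j_0,n^{1/5}]$. Follow $R_mw^\circ$ by the first $k$ letters of a sequence in $\Gamma$, where $k$ is the first index in $[j,2j]$ with $B_k\vee|x_k|\le K$ along the orbit of $x^\circ$. We have $\delta D_k\le1/8$ and $J_k\le\delta$. Comparing both orbits with that of $x^\circ$ by Lemma 15(b), we find that the true and fitted states now lie in $[-K-1,K+1]$ and differ by at most $3K\delta$.

As $m'\to\infty$, the map $(\vartheta,x)\mapsto f^\vartheta_{(m',0,0)}(x)-\beta$ tends to zero in $C^1$ on compact sets. So appending $(m',0,0)$, for a fixed large $m'$, produces a reset of accuracy $\delta/(2C_0)$. This pattern has probability bounded below uniformly in $j$, and it depends on $\vartheta$ only through $j$. Step 1 applies to all these values of $j$ at once, and (7) gives $\delta\le2C_0\epsilon_n$. ∎

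## 3. Proofs of Theorem 3, Theorem 4 and Proposition 7

### 3.1. Proof of Theorem 3

Existence, and the assertion about the basin of a unique invariant law, follow from Lemma 17.

Part (i) is a local form of the classical argument for systems that contract on average (Barnsley et al., 1988). Let $\chi(\pi)<0$. By Lemmas 15 and 16, from every point of $\mathsf B(x^\circ,1/(8K))$ the empirical law converges to $\pi$ with positive probability. Every ergodic law charges this ball and is carried by its own basin. So it equals $\pi$.

For (ii) we need two lemmas. The first uses the theorem of Atkinson (1976): if $T$ is an ergodic automorphism of a probability space, $\psi$ is integrable with mean zero, and $E$ has positive measure, then almost every $\omega\in E$ has infinitely many $n\ge1$ with $T^n\omega\in E$ and $|\sum_{k<n}\psi(T^k\omega)|\le1$.

**Lemma 11.** *If $\pi$ is ergodic and $\chi(\pi)>0$, then $\mathcal I(\pi)\le\chi(\pi)$. In case of equality, the law $\nu$ of $X_0$ given $Y_{-\infty:0}$ is almost surely absolutely continuous, and so is $\pi$.*

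*Proof.* The stationary sequence

$$G_n=\sum_{k=-\infty}^n\frac{N_k^2}{|a_k\cdots a_n|}$$

is finite, because $\chi(\pi)>0$ and $\ln N_k=o(|k|)$. In the notation of Lemma 15, $A_n\le J_nG_n$. So $r_n=1/(8J_nG_n)$ tends to zero, and $p_{Y_{1:n}}\ge\frac12p_{Y_{1:n}}(X_0)$ on $\mathsf B(X_0,r_n)$.

The conditional probability of a word $w$ given $Y_{-\infty:0}$ is $\int p_w\,d\nu$. It follows that

$$\frac{\nu(\mathsf B(X_0,r_n))}{r_n}\le16\,G_n\exp\sum_{k=1}^n\psi_k,\qquad\psi_k=\ln\frac{|a_k|\,\mathbb P_\pi(Y_k\mid Y_{-\infty:k-1})}{h(X_{k-1};Y_k)}.\tag{8}$$

The sequence $(\psi_k)$ is stationary and integrable, with mean $\chi(\pi)-\mathcal I(\pi)$.

By the differentiation theorem for measures, $\nu(\mathsf B(x,r))/r$ has a limit in $(0,\infty]$ as $r\to0$, for $\nu$-almost every $x$. The limit is infinite almost everywhere for the singular part of $\nu$.

If the mean of $\psi_1$ were negative, the right side of (8) would tend to zero along the times at which $G_n$ stays below a large constant. This is impossible. If the mean is zero, apply Atkinson's theorem with $E=\{G_0\le K\}$ and let $K\to\infty$. The right side of (8) then has a finite lower limit almost surely, so $\nu$ has no singular part. ∎

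**Lemma 12.** *At most one ergodic law with positive exponent is absolutely continuous.*

*Proof.* Let $\pi$ be such a law. Almost surely, $X_0$ is a Lebesgue density point of $\mathcal B(\pi)$. Choose $K$ such that $G_n\vee|X_n|\le K$ infinitely often. At such times, Lemma 15 shows that $|\partial_xf_{Y_{1:n}}|$ lies between $J_n/2$ and $2J_n$ on $\mathsf B(X_0,1/(8KJ_n))$. The image of this ball therefore contains $\mathsf B(X_n,1/(16K))$.

The basin is stable, so the Lebesgue measure of $\mathsf B(X_n,1/(16K))\setminus\mathcal B(\pi)$ tends to zero along these times. Taking a limit point $z\in\mathsf S$ of these $X_n$, we see that $\mathcal B(\pi)$ contains almost every point of $\mathsf B(z,1/(16K))$. Every absolutely continuous ergodic law charges this ball. It thus charges $\mathcal B(\pi)$ and equals $\pi$. ∎

We now construct $\pi$ by an entropy argument in the spirit of Keller (1990). Let $X_0$ have the Cauchy density $g$. For $q$ in the countable family of Lemma 18, the variable

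$$\frac{\mathsf m_q(Y_{1:n})\,g(X_n)\,J_n}{g(X_0)\,p_{Y_{1:n}}(X_0)}$$

has mean $\sum_w\mathsf m_q(w)\int g(f_w(x))|\partial_xf_w(x)|\,dx$. This is at most one, because each $f_w$ is injective. So almost surely the variable is at most $n^2$ for large $n$.

Let $\mathbb P_\pi$ be a limit point of the empirical laws, as in Lemma 17. Take logarithms, divide by $n$, and pass to the limit along the corresponding subsequence. We have $\ln g(X_n)=o(n)$. The terms $\ln q$ and $\ln|a_1|$ are uniformly integrable, while $-\ln h$ is continuous and nonnegative. We obtain

$$\mathbb E_\pi[-\ln q]\ge\chi(\pi)+\mathsf H(Y_1\mid X_0).$$

Taking the infimum over $q$ gives $\mathcal I(\pi)\ge\chi(\pi)$.

Both sides are integrals over the ergodic decomposition of $\pi$; for the entropy rate this is Jacobs' theorem. By Lemma 11, almost every component attains equality and is absolutely continuous. By Lemma 12, these components all coincide with one law, which is the same for every limit point.

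The basin of that law therefore has full Lebesgue measure. Any absolutely continuous invariant law is carried by this basin and so is equal to it. The remaining assertions follow from Lemma 11. ∎

### 3.2. Proof of Theorem 4

For a word $w$ of length $n$, put

$$v_w(\theta,x)=-\frac{\partial_\theta f_w^\theta(x)}{\partial_xf_w^\theta(x)}=-\sum_{k=1}^n\frac{b_k}{a_1\cdots a_k}.$$

This is the speed at which the initial state must move with $\theta$ to keep the final state fixed. We show that two typical words issued from the same state have different speeds with positive probability. Such a pair is compatible with very few parameters. Counting these pairs will give $\mathcal I\ge\chi$.

**Lemma 13.** *Assume (A1)–(A4), and that all ergodic laws at $\theta$ have positive exponents. For every $x\in\mathsf S$, the sequence $v_{Y_{1:n}}(\theta,x)$ converges $\mathbb P_x$-a.s. to a limit $\mathcal V$ that is not almost surely constant.*

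*Proof.* All invariant laws have positive exponents. Apply Lemma 17 along a subsequence that attains $\liminf n^{-1}\ln J_n$. It shows that this lower limit is positive, $\mathbb P_x$-a.s. Since $\ln N_k=o(k)$, the sum $\Sigma=\sum_k|b_k|/J_k$ is finite, which proves convergence.

The function $x\mapsto\mathbb P_x(\Sigma>K)$ is lower semicontinuous. So the sets $\{x\in\mathsf S:\mathbb P_x(\Sigma>K)\le1/2\}$, $K\in\mathbb N$, are closed, and they cover $\mathsf S$. By Baire's theorem, one of them contains $O\cap\mathsf S\neq\emptyset$ for some open $O$.

Let $\mathsf A$ be the set of $x\in\mathsf S$ for which $\mathcal V$ is $\mathbb P_x$-a.s. equal to a constant $v(x)$. Every first letter has positive probability. Conditioning on it shows that $\mathsf A$ is stable and that $v$ solves (3). Moreover, $|v|\le K$ on $\mathsf A\cap O$.

By (A3), each point has a neighbourhood that some $f_w$ maps into $O$. Iterating (3) gives $v=(v\circ f_w-\partial_\theta f_w)/\partial_xf_w$. Thus $v$ is bounded on bounded sets, and (A4) forces $\mathsf A=\emptyset$. ∎

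Let $M\ge\max(n,108)$ and $\Lambda>0$. Call $(\theta,x)$ *regular* for $w\in\mathbb N^n$ if its orbit satisfies

$$|\theta|\vee|x_n|\le M,\qquad\max_{k\le n}N_k\le M,\qquad\max_{0\le j\le k\le n}J_j/J_k\le M,\qquad J_n\ge\Lambda.$$

For $w,w'\in\mathbb N^n$, let $E(w,w')$ be the set of $\theta$ for which some $(\theta,x)$ is regular for both words and satisfies $|v_w(\theta,x)-v_{w'}(\theta,x)|\ge1/M$.

**Lemma 14.** *The set $E(w,w')$ is contained in a finite union of intervals $\tilde E(w,w')$ of total length at most $M^{38}/\Lambda$.*

*Proof.* Put $\eta=M^{-11}$. Let $(\theta,x)$ be regular for $w$. Let $(x_k')$ be an orbit along $w$ for the parameter $\theta+t$, and put $d_k=x_k'-x_k$. Suppose that $|t|\le\eta$ and $|d_n|\le\eta$. We show by downward induction that

$$|d_j|\le2\eta J_j/J_n+2M^3|t|\le4M^{-8},\qquad0\le j\le n.\tag{9}$$

This holds for $j=n$. Assume that it holds for the indices $j,\dots,n$, where $j\ge1$. The map $F=f_{y_j}^{\theta+t}$ is strictly monotone on $\mathbb R$, and $|F'|\ge1/M$ on $\mathsf B(x_{j-1},1/M)$. Also,

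$$|F(x'_{j-1})-F(x_{j-1})|\le|d_j|+M|t|\le5M^{-8}.$$

Hence $|d_{j-1}|\le5M^{-7}$, and Lemma 15(a) applies to the indices $j,\dots,n$. Solving its linear recursion backwards gives

$$|d_{j-1}|\le2|d_n|\frac{J_{j-1}}{J_n}+2M|t|\sum_{k=j}^n\frac{J_{j-1}}{J_k},$$

which is (9) for $j-1$.

By Taylor's formula, $d_k=a_kd_{k-1}+b_kt+r_k$ with $|r_k|\le M(d_{k-1}^2+t^2)$. By (9) and regularity, $|r_k|/J_k\le8M^3\eta^2/J_n+9M^8t^2$. Dividing the recursion by $a_1\cdots a_k$ and summing, we get

$$|d_0-v_w(\theta,x)t|\le\frac{|d_n|}{J_n}+\sum_{k=1}^n\frac{|r_k|}{J_k}\le\frac1\Lambda+9M^9t^2.\tag{10}$$

For each $\theta\in E(w,w')$, choose a witness $x$ and consider the triple $(\theta,f_w^\theta(x),f_{w'}^\theta(x))\in[-M,M]^3$. Divide this cube into at most $27M^{36}$ cubes of side at most $\eta$. If the triples of $\theta$ and $\theta+t$ lie in the same small cube, then (10) holds for both words with the same $d_0$. Subtracting gives

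$$|t|/M\le2/\Lambda+18M^9t^2\le2/\Lambda+|t|/(2M).$$

So $|t|\le4M/\Lambda$. The total length is at most $108M^{37}/\Lambda$. ∎

*The null set.* Let $\epsilon,\kappa>0$ be rational, and let $q$ belong to the family of Lemma 18. For large $n$, take $M=e^{\epsilon n}$ and $\Lambda=e^{\kappa n}$, and set

$$\Phi_n(\theta)=\sum_{w,w'\in\mathbb N^n}\mathsf m_q(w)\,\mathsf m_q(w')\,\mathbf 1\{\theta\in\tilde E(w,w')\}.$$

By Lemma 14, $\int\Phi_n\,d\theta\le e^{(38\epsilon-\kappa)n}$. By the Borel–Cantelli lemma, there is a single null set outside which, for all $(\epsilon,\kappa,q)$,

$$\Phi_n(\theta)\le e^{(39\epsilon-\kappa)n}\qquad\text{for all large }n.\tag{11}$$

*Counting pairs.* Fix $\theta$ outside this set, in case (ii), and let $\pi$ be any ergodic law. Write $H_1=\mathsf H(Y_1\mid Y_{-\infty:0})$ and $H_0=\mathsf H(Y_1\mid X_0)$. Take rational $\epsilon>0$ and $\kappa\in(0,\chi(\pi))$. Choose $q$ with $\mathbb E_\pi[-\ln q]<H_1+\epsilon$.

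Draw $X_0\sim\pi$. Given $X_0$, draw two independent sequences of counts from $\mathbb P_{X_0}$. Let $W,W'$ be their first $n$ letters, and put $P(w)=\int p_w\,d\pi$. Let $\Omega_n$ be the event that $\theta\in E(W,W')$ and

$$P(W)\le e^{-n(H_1-\epsilon)},\qquad p_{W'}(X_0)\le e^{-n(H_0-\epsilon)},\qquad\mathsf m_q(W)\wedge\mathsf m_q(W')\ge e^{-n(H_1+\epsilon)}.$$

The three inequalities hold with probability tending to one, by the Shannon–McMillan and Birkhoff theorems. The same is true of the regularity of $(\theta,X_0)$ for both words, because almost surely

$$\max_{k\le n+1}\ln N_k=o(n),\qquad\max_{k\le n}|\ln J_k-k\chi(\pi)|=o(n).$$

By Lemma 13, $v_W-v_{W'}$ has a nonzero limit with positive probability. Hence $\mathbb P(\Omega_n)\ge c$ for large $n$.

For each pair of words,

$$\mathbb P(\Omega_n,\ W=w,\ W'=w')\le P(w)e^{-n(H_0-\epsilon)}.$$

If the left side is nonzero, it is thus at most $e^{-n(H_1+H_0-2\epsilon)}$. So at least $ce^{n(H_1+H_0-2\epsilon)}$ pairs occur on $\Omega_n$. Each contributes at least $e^{-2n(H_1+\epsilon)}$ to $\Phi_n(\theta)$. Therefore

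$$\Phi_n(\theta)\ge ce^{-n(\mathcal I(\pi)+4\epsilon)}.$$

Comparison with (11) gives $\mathcal I(\pi)\ge\kappa-43\epsilon$, and so $\mathcal I(\pi)\ge\chi(\pi)$. By Lemma 11, every ergodic law is absolutely continuous. By Lemma 12, there is only one. ∎

### 3.3. Proof of Proposition 7

When the exponent vanishes, two nearby states eventually separate, but the expected time that this takes can be infinite. The phenomenon is known for stochastic flows (Baxendale, 1991). We establish it near one well-chosen point.

Put $\xi_k=\ln(\gamma Z_k)+(1-\lambda)X_k$ and $S_n=\xi_1+\dots+\xi_n$. By (4),

$$J_n=\gamma e^{(1-\lambda)X_0}Z_ne^{S_{n-1}},\qquad n\ge1.\tag{12}$$

The function $\phi(x)=\mathbb E_x\xi_1$ is bounded and continuous, and $\pi\phi=\chi(\pi)\le0$ for the given law $\pi$. Also $\sup_x\mathbb E_x(\xi_1^-)^2<\infty$, since $X_1\ge\beta-\gamma$ when $x\le0$ and $\operatorname{Var}_xX_1\le\gamma^2$ when $x\ge0$.

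*Step 1: a reference point.* We use the vanishing-discount method of ergodic control. For $0<\epsilon\le1/2$, let $u_\epsilon=\sum_{k\ge0}(1-\epsilon)^kQ^k\phi$ and $g_\epsilon=u_\epsilon-\inf u_\epsilon$. Since $\inf u_\epsilon\le\pi u_\epsilon\le0$, we have

$$g_\epsilon\ge\phi+(1-\epsilon)Qg_\epsilon.$$

Taking infima and using $Q(\cdot,\mathsf C)\ge1/2$ gives $\inf_{\mathsf C}g_\epsilon\le4\|\phi\|_\infty$.

Let $g(x)=\liminf_{\epsilon\to0,\,x'\to x}g_\epsilon(x')\in[0,\infty]$. By Fatou's lemma, $g\ge\phi+Qg$. By compactness, $g(\tilde x)<\infty$ for some $\tilde x\in\mathsf C$. Thus $S_n+g(X_n)$ is a supermartingale under $\mathbb P_{\tilde x}$. With $L=g(\tilde x)+2$, we get

$$\mathbb E_{\tilde x}S_\sigma\le L-2\tag{13}$$

for every bounded stopping time $\sigma$ of any filtration for which (1) holds.

*Step 2: an occupation bound.* Let $\tau=\inf\{n:S_n\ge L\}$ and $W_n=L+S_n^-$. One step into $\mathsf C$, followed by the excursion of Lemma 6, shows that

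$$\inf_x\mathbb P_x(S_4\ge j)\ge ce^{-j/16},\qquad j\ge0.$$

So whenever $S_k\ge-j$, the level $L$ is reached within four steps with conditional probability at least $ce^{-(j+L)/16}$. Hence

$$\mathbb E_{\tilde x}\#\{k<\tau:S_k\ge-j\}\le Ce^{j/16}.$$

By (12) and the Cauchy–Schwarz inequality, $\mathbb E[W_nJ_n^{1/8}\mid\mathcal F_{n-1}]\le CW_{n-1}e^{S_{n-1}/8}$. Summing over the levels $j$ gives

$$\mathbb E_{\tilde x}\sum_{0\le n\le\tau}W_nJ_n^{1/8}<\infty.\tag{14}$$

*Step 3: a one-step coupling.* Let $d=|x-x'|$. We claim that counts $Y\sim h(x;\cdot)$ and $Y'\sim h(x';\cdot)$ can be coupled so that

$$|f_{Y'}(x')-f_Y(x)|\le e^d\,d\,|\partial_xf_Y(x)|\tag{15}$$

fails with probability at most $Cd^{1/4}$, uniformly in $x$. We may assume that $d$ is small. By (4), the right side of (15) bounds $|f_Y(x')-f_Y(x)|$. Put $\mu=e^x$.

If $\mu\le d^{-3/2}$, use the maximal coupling. The Hellinger bound for Poisson laws gives $\mathbb P(Y\ne Y')\le|e^{x'/2}-e^{x/2}|\le d^{1/4}$.

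If $\mu>d^{-3/2}$, obtain the count with the larger mean by adding an independent Poisson variable to the other one. By Chebyshev's inequality, $Y\ge0.9\mu$ and $|Y'-Y|\le1.5\mu d$ outside an event of probability $O(d^{1/2})$. Write

$$f_{Y'}(x')-f_Y(x)=[f_Y(x')-f_Y(x)]+\gamma(Y'-Y)e^{-\lambda x'}.$$

The two terms have opposite signs. The first has modulus at least $0.9e^{-d}\gamma\mu^{1-\lambda}d$, and the second has modulus at most $1.5e^d\gamma\mu^{1-\lambda}d$. The modulus of their sum is therefore at most that of the first. This proves (15).

*Step 4: two chains stay close for a long time.* Fix $\eta\in(0,\ln2)$ and let $0<r<\eta/4$. Run a reference chain $X$ from $\tilde x$, and chains $X^1,X^2$ from arbitrary points of $\mathsf B(\tilde x,r)$. At each step, couple each $X^i$ to $X$ as in Step 3, independently given the reference count. Let $U$ be an independent uniform variable on $(\eta/2,\eta)$. With $S_n$ and $J_n$ computed along $X$, let $\sigma$ be the first $n\ge1$ at which one of the following occurs:

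- (a) $S_n\ge L$;
- (b) inequality (15) fails at step $n$ for $X^1$ or $X^2$;
- (c) $2r(J_0+\dots+J_n)>U$.

Induction on (15), with $e^\eta\le2$, gives $|X_n^i-X_n|\le2rJ_n\le\eta$ for $n<\sigma$.

On $\{\sigma\ge n\}$, Step 3 and the Cauchy–Schwarz inequality bound the conditional mean of $W_n\mathbf 1\{\text{(b) at }n\}$ by $CW_{n-1}(rJ_{n-1})^{1/8}$. Given the reference path, (c) first occurs at $n$ with probability at most $(4rJ_n/\eta)^{1/8}$. By (14), we can therefore fix $r$ so small that

$$\mathbb E[W_\sigma;\ \sigma<\infty,\ S_\sigma<L]\le1,$$

uniformly in the two starting points. Since $S_n\ge L-W_n$, applying (13) to $\sigma\wedge m$ yields

$$\mathbb E[W_m;\ \sigma>m]\ge1,\qquad m\ge1.$$

Now $W_m\le L+\sum_{k\le m}\xi_k^-$, and the right side is at most $Cm$ plus a martingale with variance at most $Cm$. Thus

$$1\le Cm\,\mathbb P(\sigma>m)+C\sqrt{m\,\mathbb P(\sigma>m)}.$$

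It follows that $\mathbb P(\sigma>m)\ge c/m$, and so

$$\mathbb E[\sigma\wedge m]\ge c\ln m,\tag{16}$$

again uniformly in the starting points.

*Step 5: conclusion.* Start $X^1$ and $X^2$ from two invariant laws, and alternate two kinds of phases. In a free phase, the chains move independently until both lie in $\mathsf B(\tilde x,r)$. By Lemma 5, its conditional mean length is bounded by a constant $T$. In a coupled phase, we run Step 4 with a new reference chain for $\sigma\wedge m$ steps. Each $X^i$ remains a stationary chain with kernel $Q$.

The coupled phases that begin before time $n$ have total length at most $n+m$. By (16), their expected number is at most $(n+m)/(c\ln m)$. During these phases $|X^1_k-X^2_k|\le2\eta$. Hence

$$\limsup_{n\to\infty}\frac1n\sum_{k<n}\mathbb P(|X_k^1-X_k^2|>2\eta)\le\frac T{c\ln m}.$$

Letting $m\to\infty$ shows that the Prokhorov distance between the two laws is at most $2\eta$. Since $\eta$ is arbitrary, they coincide. ∎

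## Appendix A. Comparison of orbits

Consider two orbits $(x_k)$ and $(x_k')$ along the same word, with parameters $\theta$ and $\theta+t$, and put $d_k=x_k'-x_k$. Along the first orbit, define

$$A_n=\sum_{k=1}^nN_k^2J_{k-1},\qquad B_n=\sum_{k=1}^nN_k\frac{J_n}{J_k},\qquad D_n=\sum_{k=1}^nN_k^2(1+2B_{k-1}).$$

Both lemmas below also hold for a vector parameter, with $|t|$ the $\ell^1$ norm and $N$ defined using all partial derivatives. In the model (2), the bound $N\le C(1+y)e^{|x|}$ is unchanged.

**Lemma 15.** *Assume (A1).*

*(a) Suppose that $\sum_kN_k^2(|d_{k-1}|+|t|)\le1/4$, the sum being over an interval of indices. On that interval,*

$$d_k=\tilde a_kd_{k-1}+\tilde b_kt,\qquad|\tilde b_k|\le N_k,$$

*and every partial product of the ratios $\tilde a_k/a_k$ lies in $[1/2,2]$. The same holds for the ratios $\partial_xf_{y_k}^{\theta+t}(x'_{k-1})/a_k$ and $h(x'_{k-1};y_k)/h(x_{k-1};y_k)$.*

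*(b) If $2|d_0|A_n+|t|D_n\le1/4$, then (a) applies on $\{1,\dots,n\}$, and $|d_k|\le2J_k|d_0|+2B_k|t|$ for $k\le n$.*

*Proof.* For (a), apply the mean value theorem on the segment joining the two points. Each ratio lies between $1-\epsilon_k$ and $e^{\epsilon_k}$, where $\epsilon_k=N_k^2(|d_{k-1}|+|t|)$. For (b), use induction. The bounds on $d_0,\dots,d_{k-1}$ imply the hypothesis of (a) up to the index $k$, and solving the recursion gives the bound on $d_k$. ∎

**Lemma 16.** *Assume (A1)–(A2). Let $\pi$ be ergodic with $\chi(\pi)=-2\kappa<0$. There are $x^\circ\in\operatorname{supp}\pi$, constants $K\ge1$ and $j_0$, and a Borel set $\Gamma$ of sequences of counts with $\mathbb P_{x^\circ}(\Gamma)>0$, with the following properties. Along every sequence in $\Gamma$, the orbit of $x^\circ$ has empirical limit $\pi$, satisfies $A_\infty\le K$, and satisfies for all $j\ge j_0$*

$$J_j\le e^{-\kappa j},\qquad D_{2j}\le e^{\kappa j/2},\qquad\min_{j\le k\le2j}(B_k\vee|x_k|)\le K.$$

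*Moreover, $\mathbb P_x(\Gamma)\ge\frac12\mathbb P_{x^\circ}(\Gamma)$ whenever $|x-x^\circ|\le1/(8K)$.*

*Proof.* Under $\mathbb P_\pi$, we have $\ln J_k=-2\kappa k+o(k)$ and $\ln N_k=o(k)$. Hence $A_\infty<\infty$ and $D_k=e^{o(k)}$. Also, $B_k$ is bounded by the finite stationary sequence $\sum_{i\le k}N_i|a_{i+1}\cdots a_k|$. By Birkhoff's theorem, the listed properties hold with positive probability when $K$ and $j_0$ are large. Conditioning on $X_0$ gives $x^\circ$ and $\Gamma$.

By Lemma 15(b), $p_w(x)\ge\frac12p_w(x^\circ)$ for every word with $A_n\le K$. Letting $n\to\infty$ shows that $\mathbb P_x\ge\frac12\mathbb P_{x^\circ}$ on the set $\{A_\infty\le K\}$, which contains $\Gamma$. ∎

## Appendix B. Empirical laws and coding

The first lemma is a version of the argument of Breiman (1960).

**Lemma 17.** *Assume (A1)–(A2). For every $x$, the following holds $\mathbb P_x$-a.s. We have $\ln N_k=o(k)$. The empirical laws of $(X_k,Y_{k+1},Y_{k+2},\dots)$, $0\le k<n$, are tight, and $\ln N_1$ is uniformly integrable under them. Each limit point is the law of $(X_0,Y_1,Y_2,\dots)$ under $\mathbb P_\pi$, for some invariant $\pi$.*

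*Proof.* By (A2), $V(X_k)$ and $(\ln N_k)^\alpha$ have bounded means. The Borel–Cantelli lemma gives $\ln N_k=o(k)$.

Take $1<\alpha'<\alpha$ and $\tilde V=V^{\alpha'/\alpha}$. By Jensen's inequality,

$$Q\tilde V\le\rho^{\alpha'/\alpha}\tilde V+C,\qquad\mathbb E_x(\ln N_1)^{\alpha'}\le C\tilde V(x).$$

Martingale differences that are bounded in $L^{\alpha/\alpha'}$ have averages tending to zero almost surely. Applying this twice shows that the averages of $\tilde V(X_k)$, and then those of $(\ln N_k)^{\alpha'}$, remain bounded. This gives uniform integrability. It also gives tightness, because $N\ge|x|+y$.

For a bounded continuous function $\varphi$ of $(X_0,Y_{1:\ell})$, the function $\bar\varphi(x)=\mathbb E_x\varphi$ is continuous. The same martingale law shows that the averages of $\varphi(X_k,Y_{k+1:k+\ell})-\bar\varphi(X_k)$ tend to zero. Using a countable determining family, each limit point is $\int\mathbb P_x\,\pi(dx)$, where $\pi$ is its first marginal. Taking $\varphi$ to be a function of $X_1$ shows that $\pi Q=\pi$. ∎

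The last lemma is a standard construction in universal coding. Let $\mathcal Q$ be the countable family of functions

$$q(u,y)=\frac\epsilon{(y+1)(y+2)}+(1-\epsilon)q_0(u,y),\qquad(u,y)\in\mathbb N^\ell\times\mathbb N.$$

Here $\ell\ge1$, $\epsilon\in(0,1)$ is rational, and $q_0\ge0$ is rational-valued and finitely supported, with $\sum_yq_0(u,y)\le1$. Put

$$\mathsf m_q(y_{1:n})=\prod_{k=1}^nq(y_{k-\ell:k-1},y_k),$$

where $y_k=0$ for $k\le0$. Then $\sum_{w\in\mathbb N^n}\mathsf m_q(w)\le1$. We abbreviate $\mathbb E[-\ln q(Y_{1-\ell:0},Y_1)]$ to $\mathbb E[-\ln q]$.

**Lemma 18.** *For every stationary sequence of counts with $\mathbb E\ln(2+Y_1)<\infty$,*

$$\inf_{q\in\mathcal Q}\mathbb E[-\ln q]\le\mathsf H(Y_1\mid Y_{-\infty:0}).$$

*Proof.* We have $0\le-\ln q(u,y)\le\ln(1/\epsilon)+2\ln(2+y)$. Let $q_0(u,y)$ increase to $\mathbb P(Y_1=y\mid Y_{1-\ell:0}=u)$. By dominated convergence, the infimum is at most $\mathsf H(Y_1\mid Y_{1-\ell:0})-\ln(1-\epsilon)$. Now let $\epsilon\to0$ and $\ell\to\infty$. ∎

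## References

Armillotta, M., Luati, A., Lupparelli, M., 2022. Observation-driven models for discrete-valued time series. *Electron. J. Stat.* 16, 1393–1433.

Atkinson, G., 1976. Recurrence of co-cycles and random walks. *J. London Math. Soc.* 13, 486–488.

Bárány, B., Simon, K., Śpiewak, A., 2024. Universal projection theorems with applications to multifractal analysis and the dimension of every ergodic measure on self-conformal sets simultaneously. arXiv:2412.03529.

Barnsley, M.F., Demko, S.G., Elton, J.H., Geronimo, J.S., 1988. Invariant measures for Markov processes arising from iterated function systems with place-dependent probabilities. *Ann. Inst. H. Poincaré Probab. Statist.* 24, 367–394.

Baxendale, P.H., 1991. Statistical equilibrium and two-point motion for a stochastic flow of diffeomorphisms. In: *Spatial Stochastic Processes*. Birkhäuser, 189–218.

Blasques, F., Gorgi, P., Koopman, S.J., Wintenberger, O., 2018. Feasible invertibility conditions and maximum likelihood estimation for observation-driven models. *Electron. J. Stat.* 12, 1019–1052.

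Breiman, L., 1960. The strong law of large numbers for a class of Markov chains. *Ann. Math. Statist.* 31, 801–803.

Davis, R.A., Dunsmuir, W.T.M., Streett, S.B., 2003. Observation-driven models for Poisson counts. *Biometrika* 90, 777–790.

Davis, R.A., Dunsmuir, W.T.M., Streett, S.B., 2005. Maximum likelihood estimation for an observation driven model for Poisson counts. *Methodol. Comput. Appl. Probab.* 7, 149–159.

Davis, R.A., Liu, H., 2016. Theory and inference for a class of nonlinear models with application to time series of counts. *Statist. Sinica* 26, 1673–1707.

Douc, R., Doukhan, P., Moulines, E., 2013. Ergodicity of observation-driven time series models and consistency of the maximum likelihood estimator. *Stochastic Process. Appl.* 123, 2620–2647. arXiv:1210.4739.

Doukhan, P., Neumann, M.H., Truquet, L., 2023. Stationarity and ergodic properties for some observation-driven models in random environments. *Ann. Appl. Probab.* 33. arXiv:2007.07623.

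Dunsmuir, W.T.M., Scott, D.J., 2015. The glarma package for observation-driven time series regression of counts. *J. Stat. Softw.* 67 (7).

Gomtsyan, M., Lévy-Leduc, C., Ouadah, S., Sansonnet, L., 2020. Variable selection in sparse GLARMA models. arXiv:2007.08623.

Keller, G., 1990. Exponents, attractors and Hopf decompositions for interval maps. *Ergodic Theory Dynam. Systems* 10, 717–744.

Ledrappier, F., 1981. Some properties of absolutely continuous invariant measures on an interval. *Ergodic Theory Dynam. Systems* 1, 77–93.

Neumann, M.H., 2011. Absolute regularity and ergodicity of Poisson count processes. *Bernoulli* 17, 1268–1284.

Pollicott, M., Simon, K., 1995. The Hausdorff dimension of λ-expansions with deleted digits. *Trans. Amer. Math. Soc.* 347, 967–983.

Ruelle, D., 1978. An inequality for the entropy of differentiable maps. *Bol. Soc. Brasil. Mat.* 9, 83–87.

Sim, T., Douc, R., Roueff, F., 2021. General-order observation-driven models: ergodicity and consistency of the maximum likelihood estimator. *Electron. J. Stat.* 15. arXiv:2106.05201.

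Tsujii, M., 2005. Physical measures for partially hyperbolic surface endomorphisms. *Acta Math.* 194, 37–132.

Woodard, D.B., Matteson, D.S., Henderson, S.G., 2011. Stationarity of generalized autoregressive moving average models. *Electron. J. Stat.* 5, 800–828.
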